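\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[McDiarmid inequality]{Non-commutative McDiarmid inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a Lipschitz observable on $n$ quantum systems concentrates when it is measured in a product state. A Gaussian bound was obtained for the maximally mixed state by De~Palma, Marvian, Trevisan and Lloyd, and a variance bound for all product states by De~Palma, Marvian, Rouz\'e and Stilck Fran\c ca. We prove that the fourth central moment is always $O(n^2)$. For the tensor powers of any state other than the maximally mixed one, nothing more is true: the optimal tail bound has order $n^2/t^4$. Gaussian concentration persists exactly when the one-site state is within $O(\sqrt{\log n/n})$ of the maximally mixed state. The upper bounds come from applying a transportation inequality after a weak measurement of the observable, and they extend to several classes of correlated states.
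\end{abstract}

\maketitle

\section{Introduction}

A function of many independent variables is almost constant as soon as no single variable has much influence on it. The standard quantitative form of this principle is the bounded differences inequality of McDiarmid \cite{McD}. It can be proved by martingale methods or by the transportation argument of Marton \cite{Mar}; we refer to \cite{BLM} for both. Its statement is the following. If the arguments of $f$ are independent, and if changing the $i$-th one changes $f$ by at most $c_i$, then
\[
\Prob(f-\mathbb Ef\ge t)\le \exp\Big(-\frac{2t^2}{\sum_i c_i^2}\Big),\qquad t>0 .
\]

In quantum probability, the product space becomes the algebra $\CM=M_d(\C)^{\otimes n}$ and the product measure becomes a density matrix $\rho=\sigma_1\otimes\dots\otimes\sigma_n$. The function becomes a self-adjoint operator $H\in\CM$. Its mean and the distribution of its measured value are
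\[
\av H_\rho=\Tr(\rho H),\qquad \Prob_\rho(H\ge t)=\Tr\big(\rho\,1_{[t,\infty)}(H)\big).
\]
The analogue of $c_i$ was introduced by De~Palma, Marvian, Trevisan and Lloyd \cite{DMTL}, together with the quantum Wasserstein distance of order $1$. Put
\[
\partial_iH=2\min\{\norm{H-G}: G=G^*\text{ acts as the identity on site } i\},
\]
\[
\norm H_L=\max_i\partial_iH,\qquad v(H)=\sum_{i=1}^n(\partial_iH)^2 .
\]
On diagonal operators, $\norm\cdot_L$ is the Lipschitz constant for the Hamming distance. They proved the following theorem.

\begin{thm}[\cite{DMTL}]\label{thm:DMTL}
Let $\rho_0=d^{-n}1$ be the maximally mixed state. If $\norm H_L\le1$, then for all $t>0$,
\[
\Prob_{\rho_0}\big(H-\av H_{\rho_0}\ge t\big)\le e^{-2t^2/n}.
\]
\end{thm}

Marton's transportation inequality holds for every product state \cite{DMTL}, so one would expect the same of Theorem~\ref{thm:DMTL}. However, the passage from transportation to concentration uses that $H$ commutes with the state, and the known Gaussian bounds need an additional hypothesis. De~Palma and Rouz\'e \cite{DR}, following Rouz\'e and Datta \cite{RD}, obtain one for faithful $\rho$ in terms of the Lipschitz constants of the real and imaginary parts of $\rho^{1/2}H\rho^{-1/2}$. These may be exponentially larger than $\norm H_L$. Other results concern sums of terms that each act on a bounded number of sites \cite{Ans,Kuw,AM,DP}. For an arbitrary Lipschitz observable in an arbitrary product state, the available estimate is the variance bound $\operatorname{Var}_\rho(H)\le n\norm H_L^2$ of \cite{DMRF}. To our knowledge, it has remained open whether Theorem~\ref{thm:DMTL} extends to product states, and even whether any moment beyond the second has the expected order.

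We answer both questions. The upper bounds are as follows.

\begin{thm}\label{thm:upper}
Let $\rho=\sigma_1\otimes\dots\otimes\sigma_n$ be a product state, let $H=H^*\in\CM$ be non-scalar, and put $v=v(H)$.
\begin{enumerate}
\item We have
\[
\big\langle (H-\av H_\rho)^4\big\rangle_\rho\le 3v^2 .
\]
\item Assume that $\rho$ is faithful. Put $\kappa_i=\log\big(\lambda_{\max}(\sigma_i)/\lambda_{\min}(\sigma_i)\big)$ and $v_\kappa=\sum_i\kappa_i(\partial_iH)^2$. Then for all $t>0$ and $0<\epsilon<1$,
\[
\Prob_\rho\big(H-\av H_\rho\ge t\big)\le
\exp\Big(1-\frac{2(1-\epsilon)^3t^2}{v}\Big)+\frac{\pi^2}{8\epsilon^3(1-\epsilon)^2}\,\frac{v\,v_\kappa}{t^4}.
\]
\end{enumerate}
\end{thm}

The first term in (2) has McDiarmid's exponent as $\epsilon\to0$, and the second vanishes for the maximally mixed state. For every other state a polynomial term is unavoidable. For a state $\sigma$ on $\C^d$, put $m(\sigma)=\lambda_{\max}(\sigma)-\lambda_{\min}(\sigma)$ and
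\[
T_\sigma(n,t)=\sup\big\{\Prob_{\sigma^{\otimes n}}\big(H-\av H_{\sigma^{\otimes n}}\ge t\big):\ H=H^*,\ \norm H_L\le1\big\}.
\]

\begin{thm}\label{thm:lower}
For every state $\sigma$, and whenever $\sqrt n\le t\le m(\sigma)n/8$,
\[
\frac{m(\sigma)^2}{2\cdot10^4}\,\frac{n^2}{t^4}\le T_\sigma(n,t)\le 3\,\frac{n^2}{t^4}.
\]
\end{thm}

In particular, a quantum transportation inequality does not imply Gaussian concentration, and the operator $\rho^{1/2}H\rho^{-1/2}$ in \cite{DR} cannot be replaced by $H$. Together, the two theorems identify the bounded moments and the states with Gaussian tails.

\begin{cor}\label{cor:main}
Fix $d\ge2$.
\begin{enumerate}
\item Let $\sigma\ne d^{-1}1$ and let $F:[0,\infty)\to[0,\infty)$ be non-decreasing. The expectation of $F\big(|H-\av H_{\sigma^{\otimes n}}|/\sqrt n\big)$ in the state $\sigma^{\otimes n}$ is bounded uniformly in $n$ and in $\norm H_L\le1$ if and only if $F(s)=O(s^4)$ as $s\to\infty$.
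\item Let $(\sigma_n)$ be a sequence of states on $\C^d$. There are $C,c>0$ with $T_{\sigma_n}(n,t)\le Ce^{-ct^2/n}$ for all $n$ and $t>0$ if and only if $m(\sigma_n)=O(\sqrt{\log n/n})$.
\end{enumerate}
\end{cor}

The observables behind Theorem~\ref{thm:lower} are explicit. For qubits they are, up to a sign and a product unitary,
\[
\frac14\sum_iX_i\pm\frac1{2\theta}\cos\Big(\frac\theta2\sum_iY_i\Big),
\]
where $X,Y$ are Pauli matrices. For the upper bounds, we measure $H$ with a finite resolution and apply a transportation inequality to the state after the measurement. The main point is that the disturbance caused by this measurement is controlled by $v(H)$ alone. This is in the spirit of the IMS localization formula for Schr\"odinger operators \cite{CFKS}. The argument does not rely on independence, and we also apply it to outputs of shallow circuits, to states of positive coarse Ricci curvature and to Gibbs states of commuting Hamiltonians.

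The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and proves the two inequalities on which the upper bounds rest. Section~\ref{sec:product} contains the proofs of the results stated above. It ends by showing that a Gaussian bound survives if spectral projections are replaced by arbitrary projections. Correlated states are treated in Section~\ref{sec:correlated}.

\section{Preliminaries}\label{sec:prelim}

States are identified with density matrices. We write $\norm\cdot$ for the operator norm and $\norm\cdot_p$ for the Schatten norms. Logarithms are natural, $S(\tau)=-\Tr\tau\log\tau$ is the entropy, and $D(\tau\Vert\rho)=\Tr\tau(\log\tau-\log\rho)$ is the relative entropy. For a state $\rho$ and a possibly rectangular matrix $Z$, put
\[
\norm Z_\rho=\Vert Z\rho^{1/2}\Vert_2=(\Tr\rho Z^*Z)^{1/2}.
\]
For $K=K^*$, put $\osc K=\lambda_{\max}(K)-\lambda_{\min}(K)$, so that $\norm{[K,Z]}\le\osc(K)\norm Z$. The commutant of $K$ is denoted by $\{K\}'$.

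For $A\subset\{1,\dots,n\}$, let $\CN_A\subset\CM$ be the algebra of operators acting as the identity on the sites in $A$. Thus $\partial_iH=2\dist(H,\CN_{\{i\}})$. A unital completely positive projection onto $\CN_{\{i\}}$ moves $H$ by at most $\partial_iH$. Applying the normalized partial traces over the sites of $A$ one after the other, we get
\begin{equation}\label{eq:dist}
\dist(H,\CN_A)\le\sum_{i\in A}\partial_iH .
\end{equation}
In particular, $\norm{H-\av H_\rho}\le2n\norm H_L$ for every state $\rho$.

The next lemma is the quantum form of Marton's argument from \cite{DMTL}. We recall the proof, since we need the individual weights $\partial_iH$.

\begin{lem}[Transportation inequalities]\label{lem:marton}
Let $\rho=\sigma_1\otimes\dots\otimes\sigma_n$, and let $R_i$ be the channel which discards site $i$ and replaces it by $\sigma_i$. For every state $\tau$ and every $H=H^*$,
\begin{align}
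|\av H_\tau-\av H_\rho|&\le\tfrac12\sum_{i=1}^n\partial_iH\,\norm{\tau-R_i\tau}_1,\label{eq:T1}\\
|\av H_\tau-\av H_\rho|^2&\le\tfrac12\,v(H)\,D(\tau\Vert\rho).\label{eq:T2}
\end{align}
\end{lem}

\begin{proof}
Put $\xi_i=R_{i+1}\cdots R_n(\tau-R_i\tau)$. Then $\tau-\rho=\sum_i\xi_i$, and the partial trace of $\xi_i$ over site $i$ vanishes. Hence
\[
|\av H_\tau-\av H_\rho|\le\tfrac12\sum_i\partial_iH\norm{\xi_i}_1 .
\]
Channels contract the trace norm, which gives \eqref{eq:T1}. Let $\tau_{\le i}$ be the marginal of $\tau$ on the first $i$ sites. By Pinsker's inequality,
\[
\norm{\xi_i}_1^2=\norm{\tau_{\le i}-\tau_{\le i-1}\otimes\sigma_i}_1^2\le2D(\tau_{\le i}\Vert\tau_{\le i-1}\otimes\sigma_i).
\]
These relative entropies add up to $D(\tau\Vert\rho)$, and \eqref{eq:T2} follows from the Cauchy--Schwarz inequality.
\end{proof}

A measurement of $H$ with finite resolution has the same average effect as evolving under $H$ for a random time. We need this standard fact in the following form.

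\begin{lem}[Weak measurement]\label{lem:weak}
Let $g$ be a real function in the Sobolev space $W^{1,2}(\R)$ with $\norm g_{L_2}=1$, and let $\gamma=|\hat g|^2$, where $\hat g$ is the unitary Fourier transform. Then $\gamma$ is an even probability density with $\int s^2\gamma(s)\,ds=\norm{g'}_{L_2}^2$. Let $H=H^*$ and $M_y=g(y-H)$. For every sesquilinear map $q$ from $\CM\times\CM$ to a finite-dimensional space,
\[
\int_\R q(M_y,M_y)\,dy=\int_\R q(e^{isH},e^{isH})\,\gamma(s)\,ds .
\]
\end{lem}

\begin{proof}
The assertions on $\gamma$ follow from Plancherel's theorem. So does the identity
\[
\int g(y-a)g(y-b)\,dy=\int e^{\pm is(a-b)}\gamma(s)\,ds,\qquad a,b\in\R .
\]
It remains to expand $M_y$ and $e^{isH}$ in the spectral projections of $H$.
\end{proof}

We now prove the two main inequalities. The first turns an estimate of the form \eqref{eq:T1} into a bound on the fourth moment.

\begin{thm}\label{thm:fourth}
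Let $\rho$ be a state and let $\Phi_1,\dots,\Phi_N$ be channels with $\Phi_x\rho=\rho$. Choose Stinespring isometries $J_x$, so that $\Phi_x\tau=\Tr_{\mathrm{env}}(J_x\tau J_x^*)$, and put
\[
\delta_x(Z)=J_xZ-(Z\otimes1)J_x,\qquad Z\in\CM .
\]
Let $H=H^*$, and assume that there are $\ell_x\ge0$ such that
\begin{equation}\label{eq:hyp4}
|\av H_\tau|\le\sum_x\ell_x\norm{\tau-\Phi_x\tau}_1\qquad\text{for all states }\tau .
\end{equation}
Put $L^2=\sum_x\ell_x^2$ and $\Gamma^2=\sum_x\norm{\delta_x(H)}^2$. Then $\av{H^4}_\rho\le12L^2\Gamma^2$.
\end{thm}

\begin{proof}
Consider the quadratic form $\CE(Z)=\sum_x\norm{\delta_x(Z)}_\rho^2$. We first show that
\begin{equation}\label{eq:form}
|\Tr(\rho Z^*HZ)|\le2L\norm Z_\rho\,\CE(Z)^{1/2},\qquad Z\in\CM .
\end{equation}
Put $\tau=Z\rho Z^*$, $\xi=J_xZ\rho^{1/2}$ and $\zeta=(Z\otimes1)J_x\rho^{1/2}$. Then
\[
\Tr_{\mathrm{env}}\xi\xi^*=\Phi_x\tau,\qquad \Tr_{\mathrm{env}}\zeta\zeta^*=Z(\Phi_x\rho)Z^*=\tau .
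\]
In particular $\norm\xi_2=\norm\zeta_2=\norm Z_\rho$, and
\[
\norm{\tau-\Phi_x\tau}_1\le\norm{\xi\xi^*-\zeta\zeta^*}_1\le2\norm Z_\rho\norm{\xi-\zeta}_2=2\norm Z_\rho\norm{\delta_x(Z)}_\rho .
\]
Since \eqref{eq:hyp4} is homogeneous, it applies to $\tau$, and \eqref{eq:form} follows.

Next, we have the Leibniz rule $\delta_x(WZ)=\delta_x(W)Z+(W\otimes1)\delta_x(Z)$, and Duhamel's formula gives $\Vert\delta_x(e^{isH})\Vert\le|s|\norm{\delta_x(H)}$. Therefore
\begin{equation}\label{eq:growth}
\CE(e^{isH}Z)^{1/2}\le\CE(Z)^{1/2}+|s|\,\Gamma\norm Z_\rho,\qquad s\in\R .
\end{equation}

Fix $Z$ and write $a=\norm Z_\rho$, $b=\CE(Z)^{1/2}$ and $h=\norm{HZ}_\rho$. We claim that
\begin{equation}\label{eq:quad}
h^2\le2\sqrt2\,Lbh+\sqrt2\,L\Gamma a^2 .
\end{equation}
We may assume that $h>0$, so that $a>0$. Let $g$ be the square root of the centered Gaussian density of variance $w^2$, where $w=h/a$. Then $\norm{g'}_{L_2}=1/(2w)$, and the operators $M_y=g(y-H)$ satisfy
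\[
\int yM_y^2\,dy=H,\qquad\int y^2M_y^2\,dy=H^2+w^2 .
\]
Applying \eqref{eq:form} to $M_yZ$, and then the Cauchy--Schwarz inequality, we obtain
\begin{align*}
h^2&=\int y\,\Tr(\rho Z^*M_yHM_yZ)\,dy\le2L\int|y|\norm{M_yZ}_\rho\CE(M_yZ)^{1/2}\,dy\\
&\le2L\,(h^2+w^2a^2)^{1/2}\Big(\int\CE(M_yZ)\,dy\Big)^{1/2}.
\end{align*}
By Lemma~\ref{lem:weak}, \eqref{eq:growth} and Minkowski's inequality,
\[
\Big(\int\CE(M_yZ)\,dy\Big)^{1/2}=\Big(\int\CE(e^{isH}Z)\,\gamma(s)\,ds\Big)^{1/2}\le b+\frac{\Gamma a}{2w}.
\]
Substituting $w=h/a$ gives \eqref{eq:quad}.

For $Z=1$ we have $a=1$ and $b=0$, so $\av{H^2}_\rho\le\sqrt2L\Gamma$. In general, \eqref{eq:quad} and the inequality $2\sqrt2Lbh\le h^2/2+4L^2b^2$ give
\[
h^2\le8L^2b^2+2\sqrt2\,L\Gamma a^2 .
\]
For $Z=H$ we have $h^2=\av{H^4}_\rho$, $b\le\Gamma$ and $a^2\le\sqrt2L\Gamma$. This proves the theorem.
\end{proof}

The second inequality starts from \eqref{eq:T2} and keeps track of the Gaussian part of the tail.

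\begin{thm}\label{thm:tail}
Let $\rho$ be a faithful state proportional to $\exp(-\sum_xK_x)$, where each $K_x$ is self-adjoint and commutes with $\rho$. Let $H=H^*$ and $V>0$ satisfy
\begin{equation}\label{eq:hypT}
\av H_\tau^2\le\tfrac12V\,D(\tau\Vert\rho)\qquad\text{for all states }\tau .
\end{equation}
Put $\Lambda=\sum_x\osc(K_x)\dist(H,\{K_x\}')^2$. Then for all $t>0$ and $0<\epsilon<1$,
\[
\Prob_\rho(H\ge t)\le\max\Big\{\exp\Big(1-\frac{2(1-\epsilon)^3t^2}{V}\Big),\ \frac{\pi^2V\Lambda}{2\epsilon^3(1-\epsilon)^2\,t^4}\Big\}.
\]
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{eq:heating}
D(e^{isH}\rho e^{-isH}\Vert\rho)\le s^2\Lambda,\qquad s\in\R .
\end{equation}
With $W=e^{isH}$, the left-hand side equals $\sum_x\Tr\rho(W^*K_xW-K_x)$. Fix $x$, let $G\in\{K_x\}'$ be a self-adjoint element closest to $H$, and put $Q=e^{-isG}W$. Then $Q$ is unitary, $\norm{Q-1}\le|s|\norm{H-G}$, and
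\[
W^*K_xW-K_x=Q^*[K_x,Q]=(Q-1)^*[K_x,Q-1]+[K_x,Q].
\]
The last commutator has mean zero, because $K_x$ commutes with $\rho$. The other term has norm at most $s^2\osc(K_x)\norm{H-G}^2$. This proves \eqref{eq:heating}.

Put $w=\epsilon t/2$, and let $g(y)=w^{-1/2}\cos(\pi y/2w)$ for $|y|\le w$ and $g(y)=0$ otherwise. Then $\norm g_{L_2}=1$ and $\norm{g'}_{L_2}=\pi/(\epsilon t)$. Let $M_y=g(y-H)$ and $\bar\rho=\int M_y\rho M_y\,dy$. By Lemma~\ref{lem:weak}, the convexity of relative entropy and \eqref{eq:heating},
\begin{equation}\label{eq:rhobar}
D(\bar\rho\Vert\rho)\le\frac{\pi^2\Lambda}{\epsilon^2t^2}.
\end{equation}

We may assume that $\Prob_\rho(H\ge t)>0$. Write $\bar\rho=p\tau+(1-p)\tau'$, where $\tau,\tau'$ are states and
\[
p\tau=\int_{t-w}^\infty M_y\rho M_y\,dy .
\]
Since $g$ is supported in $[-w,w]$, we have $p\ge\Prob_\rho(H\ge t)$. For the same reason, $\tau$ is supported in the spectral subspace where $H\ge t-2w=(1-\epsilon)t$. Hence \eqref{eq:hypT} gives
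\[
D(\tau\Vert\rho)\ge\alpha:=\frac{2(1-\epsilon)^2t^2}{V}.
\]
The entropy of the mixture $\bar\rho$ exceeds $pS(\tau)+(1-p)S(\tau')$ by at most the binary entropy of $p$, which is at most $p\log(e/p)$. Therefore
\[
D(\bar\rho\Vert\rho)\ge pD(\tau\Vert\rho)+(1-p)D(\tau'\Vert\rho)-p\log(e/p)\ge p\big(\alpha-\log(e/p)\big).
\]
If $\log(e/p)\ge(1-\epsilon)\alpha$, then $p\le e^{1-(1-\epsilon)\alpha}$. Otherwise $p\,\epsilon\alpha\le D(\bar\rho\Vert\rho)$, and we conclude with \eqref{eq:rhobar}.
\end{proof}

\section{McDiarmid inequality for product states}\label{sec:product}

In this section $\rho=\sigma_1\otimes\dots\otimes\sigma_n$. We start with the upper bounds, which are now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Subtracting a constant, we may assume that $\av H_\rho=0$.

\emph{(1):} We apply Theorem~\ref{thm:fourth} to the channels $R_1,\dots,R_n$. By \eqref{eq:T1}, we may take $\ell_i=\partial_iH/2$, so $L^2=v/4$. The isometry $J_i$ can be chosen to act on site $i$ only. Then $\delta_i$ vanishes on $\CN_{\{i\}}$, so $\norm{\delta_i(H)}\le\partial_iH$ and $\Gamma^2\le v$. Hence $\av{H^4}_\rho\le3v^2$.

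\emph{(2):} We apply Theorem~\ref{thm:tail} with $K_i=-\log\sigma_i$, acting on site $i$. By \eqref{eq:T2}, we may take $V=v$. Since $\osc K_i=\kappa_i$ and $\CN_{\{i\}}\subset\{K_i\}'$, we have $\Lambda\le v_\kappa/4$.
\end{proof}

For the lower bound, we take two product states in which $H$ has well separated means and give $H$ a large matrix element between them. Then $H$ cannot be strongly concentrated in both.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound follows from Theorem~\ref{thm:upper}(1) and Markov's inequality. For the lower bound, write $m=m(\sigma)$, $\rho=\sigma^{\otimes n}$ and $T=T_\sigma(n,t)$. Let $e_1,e_2$ be unit eigenvectors of $\sigma$ for its largest and smallest eigenvalues, and put
\[
X=e_1e_2^*+e_2e_1^*,\qquad Y=-ie_1e_2^*+ie_2e_1^* .
\]
Choose $\theta\in(0,\pi/2]$ with $mn\sin\theta=8t$, and set $u=e^{-i\theta Y/2}$. A computation in the span of $e_1,e_2$ gives
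\begin{equation}\label{eq:onesite}
\Tr(\sigma X)=0,\qquad\Tr(u\sigma u^*X)=m\sin\theta,\qquad\Tr(\sigma u^{-2})\ge0 .
\end{equation}
Since $\sin\theta\le\theta\le\frac\pi2\sin\theta$ and $t^2\ge n\ge mn$, we also have
\begin{equation}\label{eq:theta}
\frac{mn}{4\pi t}\le\frac1\theta\le\frac{mn}{8t}\le\frac t8 .
\end{equation}
Define
\[
U=u^{\otimes n},\qquad A=\sum_{i=1}^nX_i,\qquad B=\frac{U+U^*}2,\qquad H_\pm=\frac A4\pm\frac B{2\theta}.
\]
We have $\partial_iA\le2$. Replacing the $i$-th factor of $U$ by $1$ changes $B$ by at most $\norm{u-1}\le\theta/2$, so $\partial_iB\le\theta$. Thus $\norm{H_\pm}_L\le1$.

By \eqref{eq:onesite},
\[
\Tr(\rho U^*H_+)-\Tr(\rho U^*H_-)=\frac{1+\Tr(\sigma u^{-2})^n}{2\theta}\ge\frac1{2\theta}.
\]
Hence one of the two operators, which we call $H$, satisfies
\begin{equation}\label{eq:coupling}
|\Tr(\rho U^*H)|\ge\frac1{4\theta}\ge\frac{mn}{16\pi t}.
\end{equation}

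Put $\mu=\av H_\rho$ and $P=1_{[\mu+t,\infty)}(H)$. Then $\norm P_\rho^2\le T$. As $B$ commutes with $U$, \eqref{eq:onesite} gives
\[
\av{U^*HU}_\rho=\mu+\tfrac14mn\sin\theta=\mu+2t .
\]
Conjugation by the product unitary $U$ preserves the Lipschitz constant. Applying the definition of $T$ to $-U^*HU$, we get
\[
\norm{(1-P)U}_\rho^2=\Prob_\rho(U^*HU<\mu+t)\le T .
\]
The observable $A$ has mean $0$ in $\rho$ and mean $8t$ in $U\rho U^*$, and its variance is at most $n\le t^2$ in both states. Together with \eqref{eq:theta}, this gives
\[
\norm H_\rho\le\frac t4+\frac t{16},\qquad\norm{HU}_\rho\le\frac{9t}4+\frac t{16}.
\]
Finally, we write $H=HP+(1-P)H$ and use the Cauchy--Schwarz inequality:
\[
|\Tr(\rho U^*H)|\le\norm{HU}_\rho\norm P_\rho+\norm{(1-P)U}_\rho\norm H_\rho\le\frac{42}{16}\,t\sqrt T .
\]
Comparing with \eqref{eq:coupling}, we find $\sqrt T\ge mn/(42\pi t^2)$. As $(42\pi)^2<2\cdot10^4$, the proof is complete.
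\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
\emph{(1):} If $F(s)=O(s^4)$, then $F(s)\le C(1+s^4)$ for all $s$, and Theorem~\ref{thm:upper}(1) applies. Conversely, let $s\ge1$ and take $n\ge(8s/m(\sigma))^2$. Theorem~\ref{thm:lower} with $t=s\sqrt n$ shows that the supremum of the expectations is at least $F(s)\,m(\sigma)^2/(2\cdot10^4s^4)$.

\emph{(2):} Write $m=m(\sigma_n)$. Assume first that the Gaussian bound holds. If $m^2n\ge64$, Theorem~\ref{thm:lower} applies with $t=mn/8$ and gives
\[
\frac1{5n^2}\le\frac{8^4}{2\cdot10^4\,m^2n^2}\le Ce^{-cm^2n/64}.
\]
Hence $m^2n=O(\log n)$.

Conversely, put $b=2dm$ and assume that $b\le M\sqrt{\log n/n}$ for all $n\ge2$, where $M\ge1$. Choose $n_0$ such that $b\le n^{-1/3}$ for $n\ge n_0$. The tail vanishes for $t>2n$. Therefore the cases $n<n_0$ and $t\le\sqrt n$ are covered by enlarging $C$, and we may assume that $n\ge n_0$ and $t\ge\sqrt n$. All eigenvalues of $\sigma_n$ are within $m\le1/(2d)$ of $1/d$, so
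\[
\log\frac{\lambda_{\max}(\sigma_n)}{\lambda_{\min}(\sigma_n)}\le b,\qquad d\Tr\sigma_n^2\le1+\frac{b^2}4 .
\]
Let $\rho=\sigma_n^{\otimes n}$, let $\norm H_L\le1$, and let $P$ be the spectral projection of $H-\av H_\rho$ for $[t,\infty)$.

Suppose that $t\le nb$. Then $t^2/n\le M^2\log n$, and Theorem~\ref{thm:upper}(2) with $\epsilon=1/2$ gives
\[
\Tr(\rho P)\le e^{1-t^2/4n}+4\pi^2n^{-1/3}\le e^{1-t^2/4n}+4\pi^2e^{-t^2/(3M^2n)} .
\]
Suppose now that $t>nb$, and let $\rho_0=d^{-n}1$. We have $D(\rho\Vert\rho_0)\le\log(d^n\Tr\rho^2)\le nb^2/4$. So \eqref{eq:T2}, applied to the product state $\rho_0$, gives $|\av H_\rho-\av H_{\rho_0}|\le nb/2\le t/2$. By Theorem~\ref{thm:DMTL}, $\Tr(\rho_0P)\le e^{-t^2/2n}$. Therefore
\[
\Tr(\rho P)\le(d^n\Tr\rho^2)^{1/2}\,\Tr(\rho_0P)^{1/2}\le e^{nb^2/8-t^2/4n}\le e^{-t^2/8n}.\qedhere
\]
\end{proof}

\begin{rem}
For fixed $d$ and small $m(\sigma)$, the coefficient of $n^2/t^4$ has order $m(\sigma)$ in Theorem~\ref{thm:upper}(2) and order $m(\sigma)^2$ in Theorem~\ref{thm:lower}. We do not determine the exact dependence on $m(\sigma)$, and the numerical constants are not optimized.
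\end{rem}

Almost uniform limit theorems use another notion of tail, in which one looks for any large projection $q$ such that $\norm{(H-\av H_\rho)q}\le t$; see for instance \cite{Zen}. For a tracial state, spectral projections are optimal, so the two notions agree. Gaussian bounds involving arbitrary projections were derived from modified logarithmic Sobolev inequalities in \cite{GJLL}, and related $L_p$ estimates are studied in \cite{GJXZ}. We show that the failure in Theorem~\ref{thm:lower} does not occur for this second notion. The moment estimate in the proof is a case of the martingale inequality of Ricard and Xu \cite{RX}, whose argument we recall.

\begin{thm}\label{thm:column}
Let $\rho$ be a product state and let $H=H^*$ be non-scalar. For every $t>0$ there is a projection $q\in\CM$ such that
\[
\norm{(H-\av H_\rho)q}\le t\qquad\text{and}\qquad\av{1-q}_\rho\le\exp\Big(1-\frac{t^2}{11\,v(H)}\Big).
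\]
\end{thm}

\begin{proof}
Assume that $\av H_\rho=0$, and put $v=v(H)$. We first show that for $p\ge2$,
\begin{equation}\label{eq:Lp}
\Vert H\rho^{1/p}\Vert_p^2\le(p-1)v .
\end{equation}
Let $x_j=R_{j+1}^*\cdots R_n^*H$ and $\Delta_j=x_j-x_{j-1}$. Then $x_0=0$, $x_n=H$ and $\norm{\Delta_j}\le\partial_jH$. Fix $j$, and put $A=x_{j-1}\rho^{1/p}$ and $B=\Delta_j\rho^{1/p}$. The Ball--Carlen--Lieb inequality \cite{BCL} implies that
\[
\tfrac12\big(\norm{Z+Z'}_p^2+\norm{Z-Z'}_p^2\big)\le\norm Z_p^2+(p-1)\norm{Z'}_p^2
\]
for all matrices $Z,Z'$. Hence $\varphi(s)=\norm{A+sB}_p^2-(p-1)s^2\norm B_p^2$ is concave. Since $x_{j-1}$ acts on the first $j-1$ sites, $\rho^{1/p}|A|^{p-2}A^*$ has the form $A_0\otimes\sigma_j\otimes\dots\otimes\sigma_n$. As $R_j^*\cdots R_n^*\Delta_j=0$, it follows that $\Tr(|A|^{p-2}A^*B)=0$. Thus $\varphi'(0)=0$ and $\varphi(1)\le\varphi(0)$. We have $\norm B_p\le\partial_jH$, and summing over $j$ gives \eqref{eq:Lp}.

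Put $r=t/\sqrt2$. Let $f$ be the support projection of $\rho$, and take inverses on this support. Define
\[
Q=\rho^{1/2}(H^2-r^2)\rho^{1/2},\qquad a=\rho^{-1/2}Q_+\rho^{-1/2},\qquad q=f\,1_{[0,r^2]}(a).
\]
Then $f(H^2-r^2)f\le a$. Hence $\norm{Hq}^2\le2r^2=t^2$, and
\[
\av{1-q}_\rho\le r^{-2}\av a_\rho=r^{-2}\Tr Q_+ .
\]
Now $\Tr Q_+=\Tr\omega(H^2-r^2)$, where $\omega=\rho^{1/2}1_{(0,\infty)}(Q)\rho^{1/2}\le\rho$. Put $\alpha=\Tr\omega$. By H\"older's inequality, the operator inequality $\omega^{2/p}\le\rho^{2/p}$ and \eqref{eq:Lp},
\[
\Tr(\omega H^2)\le\Vert H\omega^{1/p}\Vert_p^2\,\alpha^{1-2/p}\le pv\,\alpha^{1-2/p}\le(pv)^{p/2}r^{2-p}+r^2\alpha ,
\]
where the last step is the weighted arithmetic--geometric mean inequality. We conclude that $\av{1-q}_\rho\le(2pv/t^2)^{p/2}$ for every $p\ge2$. If $t^2\ge4ev$, the choice $p=t^2/(2ev)$ gives the bound $\exp(-t^2/(4ev))$, and $4e<11$. If $t^2<4ev$, the asserted bound exceeds $1$ and there is nothing to prove.
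\end{proof}

\section{McDiarmid inequality for correlated states}\label{sec:correlated}

We now apply Theorems~\ref{thm:fourth} and~\ref{thm:tail} beyond product states. The first application upgrades the variance bound of \cite{DMRF} for the output of a shallow circuit.

\begin{cor}\label{cor:circuit}
Let $U\in\CM$ be a unitary. Assume that for every $i$ there is a set $A_i$ of at most $k$ sites such that conjugation by $U$ maps the operators on site $i$ to operators on $A_i$. Let $\rho$ be a product state and $\tau=U\rho U^*$. Then for every $H=H^*$,
\[
\big\langle(H-\av H_\tau)^4\big\rangle_\tau\le48\,k^4n^2\norm H_L^4 .
\]
\end{cor}

\begin{proof}
If $G\in\CN_{A_i}$, then $U^*GU$ commutes with all operators on site $i$, so it lies in $\CN_{\{i\}}$. By \eqref{eq:dist}, $\partial_i(U^*HU)\le2k\norm H_L$. We apply Theorem~\ref{thm:upper}(1) to $U^*HU$.
\end{proof}

For classical Markov chains, positive coarse Ricci curvature yields Gaussian concentration in the appropriate range, by a theorem of Ollivier \cite{Oll}. The quantum curvature condition of \cite{DR} is a contraction in the Wasserstein distance. By duality, it is equivalent to \eqref{eq:curv} below. The next theorem needs neither faithfulness nor detailed balance.

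\begin{thm}\label{thm:curv}
Let $\rho$ be a state, and let $\Phi_1,\dots,\Phi_N$ be channels which fix $\rho$ and act on at most $k$ sites each. Put $\Phi=\frac1N\sum_x\Phi_x$, and assume that for some $0<\eta\le N$,
\begin{equation}\label{eq:curv}
\norm{\Phi^*G}_L\le\Big(1-\frac\eta N\Big)\norm G_L\qquad\text{for all }G=G^* .
\end{equation}
Then for every $H=H^*$,
\[
\big\langle(H-\av H_\rho)^4\big\rangle_\rho\le\frac{48\,k^4N^2}{\eta^2}\norm H_L^4 .
\]
\end{thm}

\begin{proof}
Assume that $\av H_\rho=0$ and $\norm H_L\le1$. The operators $(\Phi^*)^jH$ have mean zero and Lipschitz constant at most $(1-\eta/N)^j$. Their norms therefore decay geometrically, and $G=\sum_{j\ge0}(\Phi^*)^jH$ is well defined. It satisfies $G-\Phi^*G=H$ and $\norm G_L\le N/\eta$.

Let $A_x$ be the set of sites on which $\Phi_x$ acts. For every state $\tau$, the operator $\tau-\Phi_x\tau$ is orthogonal to $\CN_{A_x}$. So \eqref{eq:dist} gives
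\[
|\av H_\tau|=\frac1N\Big|\sum_x\Tr G(\tau-\Phi_x\tau)\Big|\le\frac k\eta\sum_x\norm{\tau-\Phi_x\tau}_1 .
\]
Thus \eqref{eq:hyp4} holds with $L^2=Nk^2/\eta^2$. If $J_x$ is chosen to act on $A_x$ only, then $\norm{\delta_x(H)}\le2\dist(H,\CN_{A_x})\le2k$. Hence $\Gamma^2\le4Nk^2$, and Theorem~\ref{thm:fourth} gives the result.
\end{proof}

Finally, we consider Gibbs states. De~Palma and Rouz\'e \cite{DR} established the transportation inequality \eqref{eq:TCI} below for commuting Hamiltonians at high temperature, with a constant independent of $n$. We obtain a tail bound from it without any hypothesis on $\rho^{1/2}H\rho^{-1/2}$.

\begin{thm}\label{thm:gibbs}
Let $(h_x)$ be commuting self-adjoint operators of norm at most $1$. Assume that $h_x$ acts on a set $A_x$ of at most $k$ sites, and that each site lies in at most $r$ of these sets. Let $\beta\ge0$, and let $\rho$ be the state proportional to $\exp(-\beta\sum_xh_x)$. Assume that for some $C>0$,
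\begin{equation}\label{eq:TCI}
|\av G_\tau-\av G_\rho|^2\le\frac{Cn}2\norm G_L^2\,D(\tau\Vert\rho)
\end{equation}
for all $G=G^*$ and all states $\tau$. If $H=H^*$ and $\norm H_L\le1$, then for all $t>0$,
\[
\Prob_\rho\big(H-\av H_\rho\ge t\big)\le\exp\Big(1-\frac{t^2}{4Cn}\Big)+32\pi^2C\beta kr\,\frac{n^2}{t^4}.
\]
\end{thm}

\begin{proof}
The operators $K_x=\beta h_x$ commute with $\rho$, and $\osc K_x\le2\beta$. Since $\CN_{A_x}\subset\{K_x\}'$, \eqref{eq:dist} gives
\[
\Lambda\le2\beta\sum_x|A_x|^2\le2\beta k\sum_x|A_x|\le2\beta krn .
\]
We apply Theorem~\ref{thm:tail} to $H-\av H_\rho$, with $V=Cn$ and $\epsilon=1/2$.
\end{proof}

\begin{rem}
The exponent four is optimal in all three results of this section, because each of them covers the faithful product states $\sigma^{\otimes n}$ of Theorem~\ref{thm:lower}. In Corollary~\ref{cor:circuit}, take $U=1$. In Theorem~\ref{thm:curv}, take $\Phi_i=R_i$, for which $k=\eta=1$. In Theorem~\ref{thm:gibbs}, take one-site terms $h_x$, for which $C=1$ by \eqref{eq:T2}.
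\end{rem}

\end{document}
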